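\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial\Omega_0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\kk}{\mathbf k}

\title{\textbf{Exact insensitizing control for the wave equation with partially unknown domain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet wave equation on a domain known only up to a small deformation, and look for a distributed control that makes a local $L^2$ norm of the state stationary under all deformations. This amounts to infinitely many quadratic equations for the control. We solve them exactly, for data of finite energy, under a condition on billiard rays which can hold when exact controllability fails. In the plane, it suffices that light emitted from the intersection of the control and observation sets reach every boundary point after transversal reflections. In particular, arbitrarily small control sets suffice in every smooth convex planar domain, and also in balls of any dimension. Under the same condition, the attainable shape gradients form exactly the Besov space $B^1_{1,1}$ of the boundary. Conversely, we show that an unlit part of the boundary is an obstruction. The proof factorizes the shape gradient into pairs of wave packets separated by their time frequencies.
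\end{abstract}

\noindent\textbf{Keywords}: insensitizing control, shape derivative, wave equation, illumination.

\noindent\textbf{MSC Classification}: 35L05, 35A18, 49Q12, 93B05.

\section{Introduction}
\subsection{State of the art}

An insensitizing control, in the sense of J.-L.~Lions \cite{Lions}, cancels the derivative of an observed quantity with respect to uncertain data. When the initial state is uncertain and the equation is linear, this is a linear controllability problem for a cascade system. We refer to \cite{BF,dT} for heat equations, and to D\'ager \cite{Dag}, Tebou \cite{Teb} and Alabau-Boussouira \cite{Ala} for the wave equation. The sensitivity of the final state to a parameter of the equation is studied in \cite{ELP2}.

Lissy, Privat and Simpor\'e \cite{LPS} introduced the case of an uncertain domain. There the condition is quadratic in the control, even for a linear equation, and duality no longer applies. For the heat equation they obtained approximate insensitization, and exact insensitization along one or two deformation fields. They left open both the exact problem for all deformations and the case of hyperbolic equations, for which they expected geometric conditions to appear.

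Ervedoza, Lissy and Privat \cite{ELP}, still for the heat equation, treated every finite-dimensional family of deformations. They solved the exact problem when the control set contains the closure of the observation set, or its boundary if that is connected. In these cases the adjoint state can be made to vanish near the boundary of the domain, which is a linear requirement. They also gave a counterexample in which the whole domain is observed. To our knowledge, there is no exact result with a control set that does not surround the observation set, and no result on this problem for waves.

This article solves the exact problem for the wave equation under a geometric condition, and shows that a closely related condition is necessary. In the plane the relevant property is illumination, rather than the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}: each boundary point must be reached by \emph{some} ray, and the other rays may avoid the control set forever.

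Several ingredients come from earlier work. Acting separately on the two factors of the shape gradient, and using the state as a control for the adjoint state, are ideas from \cite{LPS,ELP}. We use the sampling decomposition of Frazier and Jawerth \cite{FJ} and a compactness-uniqueness argument as in \cite{BLR}. Producing a prescribed quadratic term by fast oscillations goes back to Nash \cite{Nash}, and condition (b) below is the visibility condition of reflection imaging \cite{Bey}. The main new step is the exact factorization of Proposition \ref{prop:fact}, which loses no derivative.

Section \ref{state} contains the statements, and Section \ref{red} reduces the problem to a bilinear equation. Theorem \ref{th1} is proved in Section \ref{S1}, and Theorems \ref{th2} and \ref{th3} in Section \ref{S2}. Section \ref{CON} lists some open questions.

\subsection{Statement of the problem and main results}\label{state}

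Let $\Omega_0\subset\R^N$, $N\ge2$, be a bounded connected open set of class $C^\infty$, with outward unit normal $\mathbf n$. Let $T>0$, and let $\omega,\Theta\Subset\Omega_0$ be nonempty open sets. We write $\Box=\partial_t^2-\Delta$, $Q_0=(0,T)\times\Omega_0$ and $\mathcal U=L^2((0,T)\times\omega)$. For $\mathbf V\in W^{3,\infty}(\R^N,\R^N)$ and small $\tau$, set $\Omega_\tau=(\operatorname{Id}+\tau\mathbf V)(\Omega_0)$. Given $h\in\mathcal U$, consider
\begin{equation}\label{wave}
\left\{\begin{array}{rcll}
\Box y&=&\xi+h\chi_\omega&\text{in }(0,T)\times\Omega_\tau,\\
y&=&0&\text{on }(0,T)\times\partial\Omega_\tau,\\
(y,\partial_ty)(0,\cdot)&=&(y^0,y^1)&\text{in }\Omega_\tau,
\end{array}\right.
\end{equation}
where $\chi_\omega$ is the characteristic function of $\omega$, and
$$
\mathcal J_h(\Omega_\tau)=\frac12\int_0^T\!\!\!\int_\Theta y^2\,dx\,dt .
$$
Data and controls are real. We call the data \emph{admissible} if, for some compact set $K\subset\Omega_0$, the pair $(y^0,y^1)\in H^1(\R^N)\times L^2(\R^N)$ is supported in $K$, and $\xi=\xi_1+\xi_2$ with $\xi_1\in L^2$ supported in $[0,T]\times K$ and $\xi_2\in C_c^\infty((0,T)\times\R^N)$.

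\begin{definition}
The control $h$ insensitizes $\mathcal J$ exactly if $\frac d{d\tau}\mathcal J_h(\Omega_\tau)|_{\tau=0}=0$ for all $\mathbf V\in W^{3,\infty}(\R^N,\R^N)$.
\end{definition}

We shall see that this derivative equals $\int_{\bd}\mathcal G(h)\,\mathbf V\cdot\mathbf n\,d\sigma$, where the \emph{shape gradient} $\mathcal G(h)$ belongs to the Besov space $X=B^1_{1,1}(\bd)$.

For $x\in\bd$ and $\eta\in T_x\bd$ with $|\eta|<1$, let $\gamma_{x,\eta}(s)$, $s\ge0$, be the unit speed billiard ray entering $\Omega_0$ at $x$ with tangential velocity $\eta$. It is \emph{regular} on $[0,\ell]$ if, on this interval, it meets $\bd$ finitely many times and always transversally. A ray arriving at $x$ along the reverse of $\gamma_{x,\eta}$ leaves along $\gamma_{x,-\eta}$. A \emph{direction} is a pair $(x,\zeta)$ with $x\in\bd$ and $\zeta\in T_x\bd\setminus\{0\}$.

\begin{definition}\label{def:G}
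Let $E\subset\bd$. A direction $(x,\zeta)$ is accessible modulo $E$ if there are two rays $\gamma_{x,\eta_1}$ and $\gamma_{x,\eta_2}$, regular on $[0,\ell_1]$ and $[0,\ell_2]$ respectively, such that:
\begin{itemize}
\item[(a)] $\gamma_{x,\eta_1}(\ell_1)\in\omega$, $\gamma_{x,\eta_2}(\ell_2)\in\omega\cap\Theta$ and $\ell_1+\ell_2<T$;
\item[(b)] $\eta_1+\eta_2$ is a nonzero multiple of $\zeta$;
\item[(c)] whenever $\{p,p'\}=\{1,2\}$, $0<s<\ell_p$ and $\gamma_{x,\eta_p}(s)\in\bd\setminus E$, the ray $\gamma_{x,-\eta_{p'}}$ is regular on $[0,s]$ and $\gamma_{x,-\eta_{p'}}(s)\ne\gamma_{x,\eta_p}(s)$.
\end{itemize}
Condition $(\mathbf G_T)$ holds if there are relatively open sets $\emptyset=E_0\subset E_1\subset\dots\subset E_m=\bd$ such that, for $1\le l\le m$, every direction $(x,\zeta)$ with $x\in E_l$ is accessible modulo $E_{l-1}$.
\end{definition}

The first ray will carry the state to $x$, and the second will carry the adjoint state. By (b), their product oscillates in the direction $\zeta$. By (c), any other meeting of the two waves on the boundary takes place in $E$.

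\begin{theorem}\label{th1}
Assume $(\mathbf G_T)$. For all admissible data, there exists $h\in\mathcal U$ which insensitizes $\mathcal J$ exactly. More generally, for every real $g_*\in X$ there exists $h\in\mathcal U$ with $\mathcal G(h)=g_*$. If $\xi_2=0$, it can be chosen so that
$$
\|h\|_{\mathcal U}\le C\big(\|y^0\|_{H^1}+\|y^1\|_{L^2}+\|\xi\|_{L^2}+\|g_*\|_X^{1/2}\big),\qquad C=C(\Omega_0,\omega,\Theta,T,K).
$$
\end{theorem}

\begin{theorem}\label{th2}
Let $\omega\cap\Theta\neq\emptyset$. Condition $(\mathbf G_T)$, and hence exact insensitization for all admissible data, holds in each of the following cases.
\begin{enumerate}
\item $N=2$, and every point of $\bd$ is joined to $\omega\cap\Theta$ by a regular ray of length less than $T/2$.
\item $N=2$, $\Omega_0$ is convex, and $T>\max_{x\in\bd}\big(\dist(x,\omega)+\dist(x,\omega\cap\Theta)\big)$.
\item $N\ge2$, and every inward normal ray meets $\omega\cap\Theta$ before its first reflection, at a distance less than $T/2$.
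\item $N\ge2$, $\Omega_0$ is a ball, and $T$ is large enough.
\end{enumerate}
\end{theorem}

For the converse we use \emph{generalized rays}, the spatial projections of the generalized bicharacteristics of Melrose and Sj\"ostrand \cite{MS}, which may touch the boundary tangentially. Call $(x,\zeta)$ \emph{weakly accessible} if two generalized rays issued from $x$, of total length at most $T$, reach $\overline\omega$ and $\overline\Theta$ respectively, and their tangential velocities at $x$ satisfy $\eta_1+\eta_2\in\R\zeta$.

\begin{theorem}\label{th3}
Let $\Theta$ be of class $C^\infty$, and assume that no direction in a neighborhood of $(x_0,\zeta_0)$ is weakly accessible. Assume also that $x_0$ is joined to a point of $\partial\Theta\setminus\overline\omega$ by a path of length less than $T$ which, except for its ends, lies in $\Omega_0\setminus\overline\Theta$. Then there are admissible data, with $y^0=y^1=0$, for which no control insensitizes $\mathcal J$ exactly.
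\end{theorem}

Some assumption like the one on the path is needed: if $T<\dist(\Theta,\bd)$, every control insensitizes $\mathcal J$, by finite speed of propagation.

\begin{remark}[Sharpness in the plane]
Let $N=2$ and $\omega\Subset\Theta$, with $\Theta$ smooth. The assumption on the path then holds for large $T$. If regular rays from $\omega$ reach all of $\bd$, exact insensitization holds for all large $T$. If the generalized rays from $\overline\omega$ miss an open arc of $\bd$, it fails for all large $T$. The latter occurs in rooms of Penrose type, see \cite{Rauch}. Only the borderline between these two cases is left undecided.

Concerning the time, let $\Omega_0$ be convex and let $\omega$, $\Theta$ be concentric discs of radii $r_1<r_2$. Let $D$ be the largest distance from their center to $\bd$. Exact insensitization for all admissible data holds if $T>2D-2r_1$, and fails if $D-r_2<T<2D-r_1-r_2$.
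\end{remark}

\begin{remark}[Size of the control set]
In cases 2 and 4, $\omega$ can be arbitrarily small. In a ball, the rays gliding along the boundary never meet $\omega$, so \eqref{wave} is not exactly controllable. Case 3 applies to every $\Omega_0$ if $T$ exceeds twice the inradius and $\omega\cap\Theta$ contains the cut locus of $\bd$, a compact set of measure zero.
\end{remark}

\subsection{Reduction to a bilinear control problem on a coupled system}\label{red}

We use three classical results on the wave equation.
\begin{itemize}
\item \emph{Hidden regularity} \cite{LLT}. On bounded time intervals, the $L^2$ norm of the normal derivative of a Dirichlet solution is bounded by the $H^1_0\times L^2$ norm of its Cauchy data and the $L^2$ norm of its source.
\item \emph{Propagation of singularities} \cite{MS}, \cite[Section 18.3 and Theorem 24.5.3]{Hor}. Let $u\in H^1_{loc}(\R\times\overline{\Omega}_0)$ vanish on the boundary, with $\Box u$ smooth near the boundary. Away from the singularities of $\Box u$, the wave front set of $u$ up to the boundary is a union of maximal generalized bicharacteristics. It contains $\WF(\partial_nu)$, and $u$ is smooth up to the boundary wherever it is empty.
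\item \emph{Holmgren's theorem} \cite{John}, \cite[Section 8.6]{Hor}. Let $U'\subset U$ be open sets. A distribution solving $\Box u=0$ in $(t_1,\infty)\times U$ and vanishing in $(t_1,\infty)\times U'$ vanishes for $t>t_1+\dist_U(x,U')$. Here $\dist_U$ is the infimum of the lengths of paths in $U$.
\end{itemize}

Let $\bar y$ be the solution of \eqref{wave} on $\Omega_0$ with $h=0$. Let $y_f$ be the Dirichlet solution with source $f$ and zero Cauchy data, so that the controlled state is $\bar y+y_h$. Sources given on $(0,T)$ are extended by zero for $t>T$, and normal derivatives by zero for $t<0$. For $z\in Z:=H^1(0,T;L^2(\Theta))$, extended by $z(0)$ for $t<0$, let $q[z]$ solve
\begin{equation}\label{adj}
\left\{\begin{array}{rcll}
\Box q&=&z\chi_\Theta&\text{in }(-\infty,T)\times\Omega_0,\\
q&=&0&\text{on }(-\infty,T)\times\bd,\\
(q,\partial_tq)(T,\cdot)&=&(0,0)&\text{in }\Omega_0,
\end{array}\right.
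\end{equation}
and extend it by zero for $t>T$. We define a function on $\bd$ by
$$
B(y,z)=\int_0^T\partial_ny\,\partial_nq[z]\,dt .
$$
The next formula is the analogue of the one in \cite{LPS}; see \cite{CZ} for shape derivatives of waves.

\begin{proposition}\label{prop:shape}
For admissible data and $h\in\mathcal U$,
$$
\frac d{d\tau}\mathcal J_h(\Omega_\tau)\Big|_{\tau=0}=\int_{\bd}\mathcal G(h)\,\mathbf V\cdot\mathbf n\,d\sigma,\qquad\text{where}\quad\mathcal G(h)=B(\bar y+y_h,\bar y+y_h).
$$
In particular, $h$ insensitizes $\mathcal J$ exactly if and only if $\mathcal G(h)=0$.
\end{proposition}

\begin{proof}
For small $\tau$, the set $\Omega_\tau$ depends only on the values of $\mathbf V$ near $\bd$. We may thus assume that $\mathbf V=0$ near $K\cup\overline\omega\cup\overline\Theta$. Composed with $\operatorname{Id}+\tau\mathbf V$, the solution of \eqref{wave} becomes a Dirichlet solution $u_\tau$ of an equation $J_\tau\partial_t^2u-\operatorname{div}(M_\tau\nabla u)=f_\tau$ in $Q_0$, with fixed Cauchy data. The coefficients are differentiable in $\tau$ with values in $W^{1,\infty}$, and $f_\tau$ is differentiable with values in $L^2$.

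The quotient $(u_\tau-u_0)/\tau$ solves the same equation with zero Cauchy data and a source converging in $L^2(0,T;H^{-1}(\Omega_0))$. It therefore converges weakly in $L^2(Q_0)$ to the solution $\dot u$ of the limit problem. The derivative of $\mathcal J_h$ is $\int_0^T\!\int_\Theta u_0\dot u$, which is continuous in $(y^0,y^1,\xi_1,h)$.

For smooth compactly supported data and control, $\dot y=\dot u-\mathbf V\cdot\nabla u_0$ solves $\Box\dot y=0$, with zero Cauchy data and boundary value $-(\mathbf V\cdot\mathbf n)\partial_nu_0$. Green's formula for $\dot y$ and $q[u_0]$ gives the result. The general case follows by density and hidden regularity.
\end{proof}

Write $\|\cdot\|_{s,k}$ for the norm of $H^s(\R;H^k(\bd))$. The next lemma says that tangential derivatives of the trace cost no more than time derivatives.

\begin{lemma}\label{lem:trace}
Let $u$ be a Dirichlet solution whose Cauchy data $(u^0,u^1)$ and source $f\in L^2(Q_0)$ are supported in a compact set $K\subset\Omega_0$. For $\theta\in C_c^\infty(\R)$ and $k\in\mathbb N$,
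$$
\|\theta\,\partial_nu\|_{-k,k}\le C_{k,\theta,K}\big(\|u^0\|_{H^1}+\|u^1\|_{L^2}+\|f\|_{L^2}\big).
$$
\end{lemma}

\begin{proof}
The case $k=0$ is hidden regularity. In a collar of $\bd$ disjoint from $K$, the function $u$, extended by zero for $t<0$, solves $\Box u=0$ for all times. Set $u_{-1}=\partial_tu$, $u_0=u$ and $u_k=\int_0^tu_{k-1}$ there. Since $\Delta u_k=u_{k-2}$ for $k\ge1$, elliptic regularity gives $u_k\in L^2_{loc}(\R;H^{k+1})$ in every smaller collar, by induction.

Let $Y$ be a product of a cutoff supported in such a collar and at most $k$ smooth vector fields tangent to $\bd$. Then $v=Yu_k$ is in $H^1_{loc}$, vanishes on the boundary and for $t<0$, and satisfies $\Box v=-[\Delta,Y]u_k\in L^2_{loc}$. Hence $\partial_nv\in L^2_{loc}$. As $[Y,\partial_n]$ has order at most $k$, we also have $Y\partial_nu_k\in L^2_{loc}$. Thus $\partial_nu_k\in L^2_{loc}(\R;H^k(\bd))$, with the corresponding estimate, and $\partial_nu=\partial_t^k\partial_nu_k$.
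\end{proof}

After reversing time, the lemma applies to $\partial_tq[z]$, which has source $\chi_\Theta\partial_tz$ and Cauchy data $(0,\chi_\Theta z(T))$. Integrating in time gives
\begin{equation}\label{traceq}
\|\theta\,\partial_nq[z]\|_{1-k,k}\le C_k\|z\|_Z .
\end{equation}
From now on $\theta=1$ on $[0,T]$.

We take on $X$ the norm obtained from $\sum_{j\ge0}2^j\|\Delta_jg\|_{L^1}$ through charts and a partition of unity, where the $\Delta_j$ are Littlewood--Paley projections \cite{Tri}. Its closed unit ball is compact in $L^1(\bd)$. Splitting the sum at $2^j\simeq\lambda$ gives
\begin{equation}\label{interp}
\|g\|_X\le C\big(\lambda\|g\|_{L^1}+\lambda^{-1}\|g\|_{W^{2,1}}\big),\qquad\lambda\ge1 .
\end{equation}

\begin{proposition}\label{prop:B}
We have
\begin{align}
\|B(y,z)\|_X&\le C\big(\|\theta\,\partial_ny\|_{0,0}+\|\theta\,\partial_ny\|_{-2,2}\big)\|z\|_Z,\label{BX}\\
\|B(y,z)\|_{H^k}&\le C_k\|\theta\,\partial_ny\|_{k,k}\|z\|_Z\qquad(k\ge N).\label{BH}
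\end{align}
In particular $\mathcal G(h)\in X$. If $h_p\rightharpoonup h$ in $\mathcal U$ and $z_p\rightharpoonup z$ in $Z$, then $B(\bar y+y_{h_p},z_p)\to B(\bar y+y_h,z)$ in $L^1(\bd)$.
\end{proposition}

\begin{proof}
Let $\hat a(\mu)$ and $\hat b(\mu)$ be the time Fourier transforms of $\theta\partial_ny$ and $\theta\partial_nq[z]$. Then $B(y,z)=\frac1{2\pi}\int\hat a(\mu)\hat b(-\mu)\,d\mu$. Put $|v|_\mu=\|v\|_{L^2}+\langle\mu\rangle^{-2}\|v\|_{H^2}$. The Leibniz rule and \eqref{interp} with $\lambda=\langle\mu\rangle$ give $\|vw\|_X\le C\langle\mu\rangle|v|_\mu|w|_\mu$. Now \eqref{BX} follows from the Cauchy--Schwarz inequality in $\mu$ and \eqref{traceq} with $k=0,2$. Since $H^k(\bd)$ is an algebra, \eqref{traceq} also gives \eqref{BH}. For $y=\bar y+y_h$, the right-hand side of \eqref{BX} is finite by Lemma \ref{lem:trace} and the smoothness of $y_{\xi_2}$.

By \eqref{traceq} with $k=0,1$, the sequence $\theta\partial_nq[z_p]$ is bounded in $H^1(\R\times\bd)$, so it converges strongly in $L^2$. The other trace converges weakly in $L^2$. Hence $B(\bar y+y_{h_p},z_p)$ converges weakly in $L^1$. It is bounded in $X$, so the convergence is strong.
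\end{proof}

\section{Exact insensitizing control under the geometric condition}\label{S1}

Suppose that $z\in H^1$ has compact support in $(0,T)\times(\omega\cap\Theta)$ and that $\Box z\in L^2$. Then $\Box z$ is a control whose state is $z$. It changes the adjoint state and leaves $\partial_ny$ unchanged. Our main task is to write every real $g\in X$ as $B(y_h,z)$ with such a $z$. A scaling argument will then make this term dominate the others in the shape gradient. Throughout, $d=N-1$ and $D_t=-\mathrm i\partial_t$.

\subsection{An auxiliary linear problem}

We first prescribe the normal derivative near one reflection point. Let $\mathcal O\Subset\Omega_0$ be open and $0<\ell<t_0<T$. Let $\gamma_{x_0,\eta_0}$ be regular on $[0,\ell]$, with $\gamma_{x_0,\eta_0}(\ell)\in\mathcal O$. Let $\ell^*\in(0,\infty]$ be the supremum of the $s$ for which $\gamma_{x_0,-\eta_0}$ is regular on $[0,s]$. Consider the ray
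$$
\Gamma(t)=\begin{cases}\gamma_{x_0,\eta_0}(t_0-t),&t_0-\ell\le t\le t_0,\\ \gamma_{x_0,-\eta_0}(t-t_0),&t_0\le t<t_0+\ell^*,\end{cases}
$$
and the closed set
\begin{equation}\label{defS}
\mathcal S=\big\{(t,\Gamma(t)):t\ne t_0,\ \Gamma(t)\in\bd\big\}\cup\big([t_0+\ell^*,\infty)\times\bd\big).
\end{equation}
A chart identifies a neighborhood of $x_0$ in $\bd$ with an open subset of $\R^d$. The metric identifies tangent vectors with covectors. We denote by $(\mu,\eta)$ the variables dual to $(t,x)\in\R\times\R^d$.

\begin{proposition}\label{prop:launch}
Let $\vartheta\in C_c^\infty((\R\times\bd)\setminus\mathcal S)$. There exist $r>0$, a symbol $\sigma(\mu,\eta)$ of order $0$, equal to $1$ at infinity in a conic neighborhood of $\pm(1,\eta_0)$, and a linear map $\mathcal H$ with the following properties. For $F\in L^2$ supported in $\{|t-t_0|\le r,\ |x-x_0|\le r\}$, the function $\mathcal HF$ is supported in a fixed compact subset of $(0,T)\times\mathcal O$. For all $p,k\in\mathbb N$ and $\lambda\in\R$,
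\begin{align}
\|(D_t-\lambda)^p\mathcal HF\|_{L^2}&\le C_p\sum_{p'\le p}\|(D_t-\lambda)^{p'}F\|_{L^2},\label{H1}\\
\|\mathcal HF\|_{H^1}+\|\Box\mathcal HF\|_{L^2}&\le C\|F\|_{H^1},\label{H2}\\
\|\vartheta(\partial_ny_{\mathcal HF}-F)\|_{H^k}&\le C_k\big(\|F\|_{L^2}+\|(1-\sigma(D))F\|_{H^k}\big).\label{H3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step (i). A local solution.} We use geometric optics in boundary normal coordinates $(x,x_N)$ near $x_0$. Since $|\eta_0|<1$, for $(\mu,\eta)$ in a conic neighborhood of $\pm(1,\eta_0)$ the eikonal equation $|\nabla\phi|^2=\mu^2$ has two real solutions $\phi_\pm$ near $x_0$, equal to $x\cdot\eta$ on the boundary. There they satisfy $\partial_n\phi_+=-\partial_n\phi_-\neq0$. Take $\sigma$ supported in this cone and set
$$
\mathcal WF=(2\pi)^{-N}\int e^{\mathrm it\mu}\big(e^{\mathrm i\phi_+}v_+-e^{\mathrm i\phi_-}v_-\big)\hat F(\mu,\eta)\,d\mu\,d\eta .
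$$
Here $v_\pm$ are symbols of order $-1$, independent of $t$, which solve the transport equations to all orders and have a common boundary value $v$. Then $\Box\mathcal WF$ is smooth and $\mathcal WF$ vanishes on the boundary.

The map $F\mapsto\partial_n\mathcal WF$ is pseudodifferential, with symbol $2\mathrm i(\partial_n\phi_+)v+\partial_n(v_+-v_-)$. The second term has lower order than the first. We can therefore choose the homogeneous components of $v$ successively, supported in $\supp\sigma$, so that this symbol is $\sigma$ modulo $S^{-\infty}$. For each small $x_N$, the operator $\mathcal W$ is a Fourier integral operator of order $-1$ associated with a canonical graph. The $L^2$ boundedness of such operators, applied also to the derivatives of $\mathcal WF$, shows that $\mathcal W$ maps $H^s$ to $H^{s+1}_{loc}$ for $s=0,1$.

Let $\kappa$ be a cutoff supported in the coordinate patch and equal to $1$ near $x_0$, and put $w=\kappa\mathcal WF$. Choose $\varepsilon<\ell/8$ so small that $\kappa=1$ near $\Gamma(t)$ for $|t-t_0|\le4\varepsilon$, and that $t_0$ is the only reflection time in this interval. The singularities of $\mathcal WF$ lie on the incoming and outgoing bicharacteristics through $\supp F\times\supp\sigma$. If $r$ and $\supp\sigma$ are small, these stay close to the one over $\Gamma$, so $\Box w$ is smooth for $|t-t_0|\le4\varepsilon$.

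\emph{Step (ii). Continuation along the ray.} Let $\varrho_0(t)$ be smooth, supported in $|t-t_0|<4\varepsilon$, and equal to $1$ for $|t-t_0|\le2\varepsilon$. Write $[\Box,\varrho_0]w=f_-+f_+$, with $f_\pm$ supported in $\pm(t-t_0)>0$. Let $u_+$ be the forward Dirichlet solution with source $f_+$, and $u_-$ the backward one with source $f_-$. The function
$$
u=\varrho_0w-u_--u_+
$$
vanishes on the boundary and equals $w$ for $|t-t_0|\le2\varepsilon$. Moreover $\Box u=\varrho_0\Box w$ is smooth. On bounded time intervals, $\|u\|_{H^{s+1}}\le C\|F\|_{H^s}$ for $s=0,1$. For $s=0$ this is the energy estimate. For $s=1$, apply that estimate to $\partial_tu_\pm$ and use elliptic regularity.

Each singularity of $u$ lies on a generalized bicharacteristic of singularities, which we follow to a time close to $t_0$. Regular rays are uniquely determined and depend continuously on their initial data. So, on any given compact subinterval of $[t_0-\ell-\varepsilon',t_0+\ell^*)$, with $\varepsilon'>0$ small, all singularities of $u$ are as close to the graph of $\Gamma$ as we wish, provided $r$ and $\supp\sigma$ are small enough.

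\emph{Step (iii). Switching on in $\mathcal O$.} Choose $\varepsilon'<\min(\varepsilon,t_0-\ell)$ so that the ray, slightly prolonged, stays in $\mathcal O$ for $|t-t_0+\ell|\le\varepsilon'$. Let $\kappa_1\in C_c^\infty(\mathcal O)$ equal $1$ near this segment. Let $\varrho_1(t)$ pass smoothly from $0$ to $1$ within this time interval. Define
$$
\mathcal HF=Au,\qquad A=\kappa_1[\Box,\varrho_1]=\kappa_1(2\varrho_1'\partial_t+\varrho_1'').
$$
For small $r$ and $\supp\sigma$, Step (ii) shows that $\Box(\varrho_1u)-\mathcal HF$ is smooth up to the boundary. It vanishes for $t\le0$, so $y_{\mathcal HF}-\varrho_1u$ is smooth too. Since $\supp\vartheta$ avoids $\mathcal S$, Steps (i) and (ii) now show that $\vartheta(\partial_ny_{\mathcal HF}-\kappa\sigma(D)F)$ is smooth for every $F$. By the closed graph theorem, its $H^k$ norm is at most $C_k\|F\|_{L^2}$. This proves \eqref{H3}.

On the support of $A$ we have $\Box u=0$. Thus $\Box\mathcal HF=[\Box,A]u$, where $[\Box,A]$ has order two, and \eqref{H2} follows. Finally, $\mathcal H$ is built from operators commuting with $D_t$ and multiplications by smooth functions of $t$. Its iterated commutators with $D_t$ are sums of operators of the same form, hence bounded on $L^2$. This gives \eqref{H1}.
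\end{proof}

Reversing time gives the same statement for the backward equation when $0<t_0<T-\ell$. The cone then surrounds $\pm(-1,\eta_0)$, and $\mathcal S$ is reflected about $t=t_0$.

\subsection{Two families of wave packets}

Assume $(\mathbf G_T)$ until the end of Section \ref{S1}.

\paragraph{Localization.} Fix $l\ge1$, a point $x_*\in E_l$ with a chart around it, and $\zeta_*\in\R^d$ with $\frac12\le|\zeta_*|\le2$. Definition \ref{def:G} provides $\eta_1,\eta_2,\ell_1,\ell_2$ and a real number $\mu_*\neq0$ with $\zeta_*=\mu_*(\eta_1+\eta_2)$. Choose $t_*\in(\ell_1,T-\ell_2)$. Let $\mathcal S$ be the set \eqref{defS} for the first ray, and $\mathcal S'$ its time-reversed version for the second, both based at $(t_*,x_*)$.

A point of $\mathcal S'$ with $t>t_*$ has the form $(t_*+s,\gamma_{x_*,\eta_2}(s))$ with $s<\ell_2$. By (c), it can belong to $\mathcal S$ only if it lies over $E_{l-1}$. The case $t<t_*$ is symmetric. So $\mathcal S\cap\mathcal S'$ is finite, and its projection on $\bd$ has a compact neighborhood $K_*\subset E_{l-1}$, empty if $l=1$. Choose nonnegative cutoffs $\vartheta$ and $\vartheta'$, supported away from $\mathcal S$ and $\mathcal S'$ respectively, both equal to $1$ for $t$ near $t_*$, with
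\begin{equation}\label{cover}
\vartheta+\vartheta'\ge1\quad\text{on }[0,T]\times(\bd\setminus K_*).
\end{equation}

Proposition \ref{prop:launch} with $\mathcal O=\omega$ gives $\mathcal H$ and $\sigma$. Its backward version with $\mathcal O=\omega\cap\Theta$ gives $\mathcal H'$ and $\sigma'$. We take a common radius $r$ so small that $\vartheta=\vartheta'=1$ for $|t-t_*|\le r$, that $t_*+r<T$, and that
\begin{equation}\label{window}
\dist_{\Omega_0}(\cdot,\omega)<t_*-r\quad\text{near the boundary patch }\{|x-x_*|\le r\}.
\end{equation}
This is possible because $\ell_1<t_*$. Next, choose $0<\rho<\min(\frac1{4d},\frac{|\mu_*|}2)$ so that $\sigma$ and $\sigma'$ equal $1$ at infinity in conic neighborhoods of, respectively,
$$
\{|\mu-\mu_*|\le\rho,\ |\eta-\mu_*\eta_1|\le3\rho\}\quad\text{and}\quad\{|\mu+\mu_*|\le\rho,\ |\eta-\mu_*\eta_2|\le\rho\}.
$$
Take Schwartz functions $P,P'$ on $\R^d$ as follows. The transform $\hat P$ is supported in $|\eta-\mu_*\eta_1|\le3\rho$ and equals $1$ for $|\eta-\mu_*\eta_1|\le2\rho$. The transform $\hat P'$ is nonnegative, supported in $|\eta-\mu_*\eta_2|\le\rho$, and has integral $(2\pi)^d$. Then
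\begin{equation}\label{PP}
\widehat{PP'}(\zeta)=\begin{cases}1,&|\zeta-\zeta_*|\le\rho,\\0,&|\zeta-\zeta_*|\ge4\rho,\end{cases}\qquad\qquad|P'(x)|\ge\tfrac12\quad\text{for }|x|\le\sqrt d .
\end{equation}

We now keep finitely many of these constructions, by descending induction on $l$, starting from $K_m=\bd$. Let $K_l\subset E_l$ be compact. For each $x_*\in K_l$, cover the annulus $\frac12\le|\zeta|\le2$ by finitely many balls $|\zeta-\zeta_*|<\rho$, and replace their radii $r$ by the smallest one. Then cover $K_l$ by finitely many patches $|x-x_*|<r/3$. We call the selected constructions the \emph{types of level $l$}. They are indexed by $i$, and we write $x_i,t_i,\zeta_i,\mu_i,r_i,\rho_i,P_i,\mathcal H_i$, and so on. Choose $\kappa_l\in C_c^\infty(E_{l-1})$ equal to $1$ near all their sets $K_*$, and put $K_{l-1}=\supp\kappa_l$. Note that $\kappa_1=0$.

Take a smooth partition of unity on $K_l$ subordinate to the patches, and denote by $\chi_i$ its element at $x_i$. Take $\psi_i\in C_c^\infty(\{|\zeta-\zeta_i|<\rho_i\})$ such that $\sum_i\sum_{j\in\mathbb Z}\psi_i(2^{-j}\zeta)=1$ for $\zeta\ne0$, where $i$ runs over the types of level $l$ with a given base point. Let $\tilde\chi_i$ be a cutoff supported in $|x-x_i|<r_i$ and equal to $1$ for $|x-x_i|\le2r_i/3$. Let $\theta_i\in C_c^\infty(t_i-r_i,t_i+r_i)$ be real, with $\int\theta_i^2=1$.

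\paragraph{Decomposition of the target.} Fix a large integer $j_0$. The indices will be the triples $\nu=(i,j,\kk)$ with $j\ge j_0$, $\kk\in\mathbb Z^d$ and $|2^{-j}\kk-x_i|<r_i/2$. Let $\mathcal I_l$ be the set of those whose type has level $l$, and $\mathcal I=\bigcup_l\mathcal I_l$. There are $O(2^{jd})$ indices of scale $j$. Set
$$
\varphi_\nu(x)=2^{j(d-1)}\tilde\chi_i(x)^2(P_iP_i')(2^jx-\kk),\qquad c_\nu(g)=2^{-j(d-1)}\big[\psi_i(2^{-j}D)(\chi_ig)\big](2^{-j}\kk).
$$
Each $c_\nu$ is continuous on $L^1$. We have $\|\varphi_\nu\|_{L^1}\le C2^{-j}$, and $\|\varphi_\nu\|_X\le C$ by \eqref{interp}.

\begin{lemma}\label{lem:sample}
For real $g\in X$ supported in $K_l$, we have $g=\re\sum_{\nu\in\mathcal I_l}c_\nu(g)\varphi_\nu+S_lg$, where, for all $k\in\mathbb N$,
$$
\sum_{\nu\in\mathcal I_l}|c_\nu(g)|\le C\|g\|_X,\qquad|c_\nu(g)|\le C_k2^{j(1-k)}\|g\|_{H^k},\qquad\|S_lg\|_{H^k}\le C_k\|g\|_{L^1}.
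$$
\end{lemma}

\begin{proof}
Let $g_{ij}=\psi_i(2^{-j}D)(\chi_ig)$. Up to a smoothing operator applied to $g$, we have $g=\sum_i\sum_{j\ge j_0}\tilde\chi_i^2g_{ij}$. By \eqref{PP} and Poisson summation, since $5\rho_i<2\pi$,
$$
g_{ij}(x)=\sum_{\kk\in\mathbb Z^d}g_{ij}(2^{-j}\kk)\,(P_iP_i')(2^jx-\kk).
$$
The Plancherel--P\'olya inequality $\sum_\kk|g_{ij}(2^{-j}\kk)|\le C2^{jd}\|g_{ij}\|_{L^1}$ gives the first bound, and Bernstein's inequality gives the second. Finally, for every $L$,
$$
|g_{ij}(x)|\le C_L2^{jd}\big(1+2^j\dist(x,\supp\chi_i)\big)^{-L}\|g\|_{L^1}.
$$
So the terms with $|2^{-j}\kk-x_i|\ge r_i/2$ also sum to a smoothing operator.
\end{proof}

\paragraph{Choice of the time frequencies.} We will write each $\varphi_\nu$ as a product of two traces, integrated in time, and we need the products with different indices to be negligible. There are too few time frequencies to give one to each index. However, indices with distant centers can share a frequency.

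Let $L_j=\lceil2^{j/(4d)}\rceil$. Two indices belong to the same \emph{channel} if they have the same $i$ and $j$, and their $\kk$ are congruent modulo $L_j$. There are $O(2^{j/4})$ channels of scale at most $j$. The interval $|\lambda-2^j\mu_i|\le2^j\rho_i$ contains at least $c2^{j/2}$ numbers whose absolute value is a perfect square. If $j_0$ is large, we can therefore assign such a number to each channel, in order of increasing $j$, so that the absolute values are all distinct. Let $\lambda_\nu$ be the number assigned to the channel of $\nu$. Then
\begin{equation}\label{gap}
\begin{aligned}
|\lambda_\nu+\lambda_{\nu'}|&\ge c\,2^{\max(j,j')/2}&&\text{for all }\nu,\nu',\\
|\lambda_\nu-\lambda_{\nu'}|&\ge c\,2^{\max(j,j')/2}&&\text{for }\nu,\nu'\text{ in different channels.}
\end{aligned}
\end{equation}
Define
\begin{align*}
F_\nu&=2^{jd/2}e^{\mathrm i\lambda_\nu t}\theta_i(t)\tilde\chi_i(x)P_i(2^jx-\kk),&h_\nu&=\mathcal H_iF_\nu,&a_\nu&=\partial_ny_{h_\nu},\\
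F'_\nu&=2^{jd/2-j}e^{-\mathrm i\lambda_\nu t}\theta_i(t)\tilde\chi_i(x)P'_i(2^jx-\kk),&z_\nu&=\mathcal H'_iF'_\nu,&b_\nu&=\partial_nq[z_\nu].
\end{align*}
By construction, $\int F_\nu F'_\nu\,dt=\varphi_\nu$. For $\alpha\in\ell^2(\mathcal I;\mathbb C)$ and $\beta\in\ell^2(\mathcal I;\R)$, put
$$
\mathsf h(\alpha)=2\re\sum_\nu\alpha_\nu h_\nu,\qquad\mathsf z(\beta)=\re\sum_\nu\beta_\nu z_\nu .
$$
A family of functions indexed by $\nu$ is \emph{negligible} if each of its Sobolev norms is $O(2^{-Lj})$ for every $L$. For families indexed by $(\nu,\nu')$, we replace $j$ by $\max(j,j')$.

\begin{lemma}\label{lem:packets}
The function $\mathsf z(\beta)$ is supported in a fixed compact subset of $(0,T)\times(\omega\cap\Theta)$, and
\begin{equation}\label{bessel}
\|\mathsf h(\alpha)\|_{\mathcal U}\le C\|\alpha\|_{\ell^2},\qquad\|\mathsf z(\beta)\|_{H^1}+\|\Box\mathsf z(\beta)\|_{L^2}\le C\|\beta\|_{\ell^2}.
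\end{equation}
For all $p,k\in\mathbb N$,
\begin{equation}\label{conc}
\|(D_t-\lambda_\nu)^p(\theta a_\nu)\|_{0,k}+\|(D_t+\lambda_\nu)^p(\theta b_\nu)\|_{0,k}\le C_{p,k}2^{jk}.
\end{equation}
The families $\vartheta_i(a_\nu-F_\nu)$ and $\vartheta_i'(b_\nu-F'_\nu)$ are negligible.
\end{lemma}

\begin{proof}
Fix a type. The frequencies of its channels are distinct integers, and the integer translates of a Schwartz function satisfy Bessel's inequality up to a constant. Parseval's identity in $t$ thus gives $\|\sum\alpha_\nu F_\nu\|_{L^2}\le C\|\alpha\|_{\ell^2}$. In the same way $\|\sum\beta_\nu F'_\nu\|_{H^1}\le C\|\beta\|_{\ell^2}$, since the factor $2^{-j}$ compensates for one derivative. There are finitely many types, so \eqref{H1} and \eqref{H2} give \eqref{bessel}.

The norms $\|(D_t-\lambda_\nu)^pF_\nu\|_{L^2}$ are bounded uniformly in $\nu$. By \eqref{H1} and Lemma \ref{lem:trace}, so are the norms $\|(D_t-\lambda_\nu)^p(\theta a_\nu)\|_{-k,k}$, for any cutoff $\theta$. Since $\langle\mu\rangle\le C2^j\langle\mu-\lambda_\nu\rangle$, this gives \eqref{conc} for $a_\nu$.

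The choice of $\rho_i$ makes $(1-\sigma_i(D))F_\nu$ negligible. By \eqref{H3}, the family $e_\nu=\vartheta_i(a_\nu-F_\nu)$ is bounded in every $H^k$. Hence, for every $p$,
$$
|\lambda_\nu|^p\|e_\nu\|_{L^2}\le C_p\big(\|D_t^pe_\nu\|_{L^2}+\|(D_t-\lambda_\nu)^pe_\nu\|_{L^2}\big)\le C_p' .
$$
Interpolation shows that $e_\nu$ is negligible. The proofs for $b_\nu$ are the same.
\end{proof}

Let $\alpha^l$ and $\beta^l$ be the restrictions of $\alpha$ and $\beta$ to $\mathcal I_l$, and define
$$
R_l(\alpha^l,\beta^l)=\kappa_l\Big(B\big(y_{\mathsf h(\alpha^l)},\mathsf z(\beta^l)\big)-\re\sum_{\nu\in\mathcal I_l}\alpha_\nu\beta_\nu\varphi_\nu\Big).
$$
This term accounts for the other meetings of the two rays. It is supported in $K_{l-1}$. By \eqref{BX} and \eqref{bessel}, $R_l$ is bounded from $\ell^2\times\ell^2$ to $X$. It maps weakly convergent sequences to sequences converging in $L^1$, by Proposition \ref{prop:B} and the bound $\|\varphi_\nu\|_{L^1}\le C2^{-j}$.

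\begin{lemma}\label{lem:prod}
We have
$$
B\big(y_{\mathsf h(\alpha)},\mathsf z(\beta)\big)=\re\sum_{\nu\in\mathcal I}\alpha_\nu\beta_\nu\varphi_\nu+\sum_{l=1}^mR_l(\alpha^l,\beta^l)+S(\alpha,\beta),
$$
where $\|S(\alpha,\beta)\|_{H^k}\le C_k\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}$ for every $k$.
\end{lemma}

\begin{proof}
By density we may take $\alpha$ and $\beta$ finitely supported. The left-hand side is
$$
\re\sum_{\nu,\nu'}\alpha_\nu\beta_{\nu'}\int_0^Ta_\nu\big(b_{\nu'}+\overline{b_{\nu'}}\big)\,dt .
$$
Integrating by parts in $t$ and using \eqref{conc}, we get, for $k\ge N$ and all $p$,
$$
\Big\|\int_0^Ta_\nu b_{\nu'}\,dt\Big\|_{H^k}\le C_{p,k}\,2^{(j+j')k}\langle\lambda_\nu-\lambda_{\nu'}\rangle^{-p}.
$$
The same bound holds for $\overline{b_{\nu'}}$, with $\lambda_\nu+\lambda_{\nu'}$ on the right. By \eqref{gap}, all these integrals are negligible, except $\int a_\nu b_{\nu'}\,dt$ for $\nu,\nu'$ in the same channel.

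Take such a pair, of type $i$ and level $l$. Since $\vartheta_i=\vartheta_i'=1$ on the support of $F_\nu$,
$$
\vartheta_i(a_\nu b_{\nu'}-F_\nu F'_{\nu'})=\vartheta_i(a_\nu-F_\nu)\,b_{\nu'}+F_\nu\,\vartheta_i'(b_{\nu'}-F'_{\nu'}).
$$
This is negligible by Lemma \ref{lem:packets}, because all local Sobolev norms of $b_{\nu'}$ and $F_\nu$ grow polynomially in $2^j$. Symmetrically, $\vartheta_i'(a_\nu b_{\nu'}-F_\nu F'_{\nu'})$ is negligible. By \eqref{cover}, so is $(1-\kappa_l)\int_0^T(a_\nu b_{\nu'}-F_\nu F'_{\nu'})\,dt$.

The integral $\int F_\nu F'_{\nu'}\,dt$ equals $\varphi_\nu$ if $\nu=\nu'$. Otherwise $|\kk-\kk'|\ge L_j$, and it is negligible by the decay of $P_i$ and $P_i'$. Thus $S(\alpha,\beta)=\re\sum\alpha_\nu\beta_{\nu'}S_{\nu\nu'}$ for a negligible family $S_{\nu\nu'}$. This family is absolutely summable in every $H^k$.
\end{proof}

\subsection{An exact factorization}

Let $\mathbb B$ be the set of real functions in the closed unit ball of $X$, with the topology of $L^1(\bd)$.

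\begin{proposition}\label{prop:fact}
There exist $C_0>0$ and a bounded map $\mathbb B\ni g\mapsto\beta(g)\in\ell^2(\mathcal I;\R)$, continuous for the weak topology of $\ell^2$, with the following property. For every $g\in\mathbb B$ there is $h\in\mathcal U$ such that
$$
B\big(y_h,\mathsf z(\beta(g))\big)=g,\qquad\|h\|_{\mathcal U}\le C_0 .
$$
\end{proposition}

\begin{proof}
Write $\mathcal L_\beta h=B(y_h,\mathsf z(\beta))$.

\emph{Step (i). Solving up to a smooth error.} Set $g_m=g$. For $l=m,\dots,1$, define successively
\begin{align}
\beta_\nu&=|c_\nu(g_l)|^{1/2}+2^{-jd}\qquad(\nu\in\mathcal I_l),\label{rec1}\\
\alpha_\nu&=c_\nu(g_l)/\beta_\nu\qquad(\nu\in\mathcal I_l),\qquad\qquad g_{l-1}=-R_l(\alpha^l,\beta^l).\label{rec2}
\end{align}
By induction and Lemma \ref{lem:sample}, $g_l$ is supported in $K_l$ and bounded in $X$, and $\alpha^l,\beta^l$ are bounded in $\ell^2$. Also $g_0=0$. Lemmas \ref{lem:sample} and \ref{lem:prod} give a telescoping sum:
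\begin{equation}\label{tele}
\mathcal L_\beta\mathsf h(\alpha)=\sum_{l=1}^m(g_l-S_lg_l-g_{l-1})+S(\alpha,\beta)=g+e,\qquad e=S(\alpha,\beta)-\sum_{l=1}^mS_lg_l .
\end{equation}
The error $e$ is bounded in every $H^k$, uniformly in $g\in\mathbb B$.

Let $\beta(g)=\beta$. A bounded sequence in $\ell^2$ that converges coordinatewise converges weakly. So the continuity of $c_\nu$ and $R_l$ gives that of $g\mapsto\beta(g)$, by induction on the level. This map takes its values in a weakly compact set
$$
\mathcal B=\{\beta:\ \|\beta\|_{\ell^2}\le C_1,\ \beta_\nu\ge2^{-jd}\text{ for all }\nu\}.
$$
To remove $e$, it is enough to find $M$ and $C$ such that
\begin{equation}\label{obs}
\|V\|_{H^{-M}}\le C\|\mathcal L_\beta^*V\|_{\mathcal U}\qquad\text{for all }\beta\in\mathcal B,\ V\in C^\infty(\bd),
\end{equation}
where $\langle h,\mathcal L_\beta^*V\rangle_{\mathcal U}=\int_{\bd}V\mathcal L_\beta h\,d\sigma$. Indeed, the Hahn--Banach theorem then gives $h'$ with $\mathcal L_\beta h'=e$ and $\|h'\|_{\mathcal U}\le C\|e\|_{H^M}$, and we take $h=\mathsf h(\alpha)-h'$.

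\emph{Step (ii). The inequality up to a compact term.} Fix any $\beta\in\mathcal B$. For a smooth real function $g$, run the recursion \eqref{rec2} with this $\beta$, omitting \eqref{rec1}. The lower bound on $\beta_\nu$ gives $|\alpha_\nu|\le C_k2^{j(N-k)}\|g_l\|_{H^k}$ for $\nu\in\mathcal I_l$. In particular $\|\alpha^l\|_{\ell^2}\le C\|g_l\|_{H^{2N}}$. By \eqref{conc}, $\|\theta a_\nu\|_{k,k}\le C_k2^{2jk}$. So \eqref{BH} yields, for $k\ge N$,
$$
\|g_{l-1}\|_{H^k}\le C_k\sum_{\nu\in\mathcal I_l}2^{2jk}|\alpha_\nu|\le C_k'\|g_l\|_{H^{2k+2N}} .
$$
There are finitely many levels. For some $M\ge N$, we therefore obtain \eqref{tele} with $\|\alpha\|_{\ell^2}+\|e\|_{H^{M+1}}\le C\|g\|_{H^M}$, uniformly in $\beta\in\mathcal B$. Pairing with $V$ gives
\begin{equation}\label{obsweak}
\|V\|_{H^{-M}}\le C\big(\|\mathcal L_\beta^*V\|_{\mathcal U}+\|V\|_{H^{-M-1}}\big).
\end{equation}

Suppose that \eqref{obs} fails. Then there are $\beta^{(p)}\in\mathcal B$ and smooth $V_p$ with $\|V_p\|_{H^{-M}}=1$ and $\mathcal L_{\beta^{(p)}}^*V_p\to0$. Along a subsequence, $\beta^{(p)}\rightharpoonup\beta\in\mathcal B$ and $V_p\to V$ in $H^{-M-1}$. By \eqref{obsweak}, $V\neq0$. For $h\in C_c^\infty((0,T)\times\omega)$, the linear map $\beta\mapsto\mathcal L_\beta h$ is bounded from $\ell^2$ to $H^{M+1}$, by \eqref{BH}. Passing to the limit gives
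\begin{equation}\label{orth}
\langle V,\mathcal L_\beta h\rangle=0\qquad\text{for all }h\in C_c^\infty((0,T)\times\omega).
\end{equation}

\emph{Step (iii). Unique continuation.} We show that \eqref{orth} forces $V=0$, a contradiction. Let $b=\partial_nq[\mathsf z(\beta)]$ and $x\in\bd$. Choose a type $i$ of level $m$ with $|x-x_i|<r_i/3$. For large $j$, choose $\nu=(i,j,\kk)$ with $|2^jx-\kk|\le\sqrt d$, and let $\phi(t)=e^{\mathrm i\lambda_\nu t}\theta_i(t)$. The function $b_\phi=\int\phi\,b\,dt$ is smooth on $\bd$, by \eqref{traceq}. As in Lemma \ref{lem:prod}, the conjugate terms, the other channels and the other indices of the same channel contribute negligibly at $x$. Hence, for every $L$,
$$
b_\phi(x)=\tfrac12\beta_\nu2^{jd/2-j}P_i'(2^jx-\kk)+O(2^{-Lj}).
$$
By \eqref{PP} and $\beta_\nu\ge2^{-jd}$, we can fix $j$ so that $b_\phi(x)\ne0$.

Define a distribution $\Psi$ on $(0,\infty)\times\R^N$ by $\langle\Psi,f\rangle=\langle V,B(y_f,\mathsf z(\beta))\rangle$. This makes sense by \eqref{BH}, since $y_f$ is smooth when $f$ is a test function. The distribution $\Psi$ vanishes outside $\overline\Omega_0$. If a test function $u$ vanishes on the boundary, then $y_{\Box u}=u$ in $\Omega_0$, so
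\begin{equation}\label{transp}
\langle\Psi,\Box u\rangle=\Big\langle V,\int\partial_nu\,b\,dt\Big\rangle .
\end{equation}
In particular $\Box\Psi=0$ in $(0,\infty)\times\Omega_0$. Moreover $\Psi=0$ in $(0,\infty)\times\omega$. This follows from \eqref{orth}, because a source in $\omega$ acting after the time $T-\dist(\omega,\bd)$ does not affect the boundary before $T$.

By Holmgren's theorem and \eqref{window}, near $\supp\theta_i\times\{x\}$ the distribution $\Psi$ is supported on the boundary. There it has the form $\sum_{p\le p_0}\Psi_p\otimes\delta^{(p)}(x_N)$ in normal coordinates. Take $u=x_N^{p_0+2}v$ in \eqref{transp}, with $v$ an arbitrary test function. Then $\partial_nu=0$ and $\Box u=-(p_0+2)(p_0+1)x_N^{p_0}v+O(x_N^{p_0+1})$, so $\Psi_{p_0}=0$. By induction, $\Psi=0$ near $\supp\theta_i\times\{x\}$.

Finally, choose $u$ supported in this neighborhood with $\partial_nu=\phi(t)v$, where $v\in C^\infty(\bd)$ is supported near $x$. Then \eqref{transp} gives $\langle V,v\,b_\phi\rangle=0$. As $b_\phi(x)\neq0$, the distribution $V$ vanishes near $x$, which was arbitrary.
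\end{proof}

\subsection{The quadratic problem (Proof of Theorem \ref{th1})}

Write $z_g=\mathsf z(\beta(g))$. Let $\mathbb D$ be the closed ball of radius $C_0$ in $\mathcal U$, with the weak topology. For constants $R,\Lambda>0$, we look for a control of the form
$$
h_*=R\,h+\Lambda R\,\Box z_g,\qquad(g,h)\in\mathbb B\times\mathbb D .
$$
Its state is $Y+\Lambda Rz_g$, where $Y=\bar y+Ry_h$. Since $\partial_nz_g=0$,
$$
\mathcal G(h_*)=B(Y,Y)+\Lambda R\,B(\bar y,z_g)+\Lambda R^2B(y_h,z_g).
$$
Thus $\mathcal G(h_*)=g_*$ as soon as
\begin{equation}\label{fix}
B(y_h,z_g)=g\qquad\text{and}\qquad g=\Phi(g,h):=-\frac{B(\bar y,z_g)}R+\frac{g_*-B(Y,Y)}{\Lambda R^2}.
\end{equation}
Put
$$
R_0=\|\theta\partial_n\bar y\|_{0,0}+\|\theta\partial_n\bar y\|_{-2,2}+\|\bar y\|_Z+\|g_*\|_X^{1/2}.
$$
If $R_0=0$, take $h_*=0$. Otherwise, for $R\ge R_0$, estimate \eqref{BX} gives $\|\Phi(g,h)\|_X\le C_2(R_0/R+1/\Lambda)$, with $C_2\ge1$ independent of the data. Choose $R=2C_2R_0$ and $\Lambda=2C_2$. Then $\Phi$ maps $\mathbb B\times\mathbb D$ into $\mathbb B$.

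On the compact convex set $\mathbb B\times\mathbb D$, consider the set-valued map
$$
(g,h)\longmapsto\{\Phi(g,h)\}\times\{h'\in\mathbb D:\ B(y_{h'},z_g)=g\}.
$$
Its values are convex, and they are nonempty by Proposition \ref{prop:fact}. Its graph is closed by the continuity statements in Propositions \ref{prop:B} and \ref{prop:fact}. The Kakutani--Fan--Glicksberg theorem \cite{Gl} provides a fixed point, which solves \eqref{fix}.

By \eqref{bessel}, $\|h_*\|_{\mathcal U}\le CR_0$. When $\xi_2=0$, Lemma \ref{lem:trace} and the energy estimate turn this into the stated bound. The choice $g_*=0$ gives an exact insensitizing control. \qed

\section{The geometric condition: examples and obstruction}\label{S2}

\subsection{Proof of Theorem \ref{th2}}

\paragraph{Case 1.} Let $E_l$ be the set of boundary points joined to $\omega\cap\Theta$ by a regular ray of length less than $T/2$ with at most $l-1$ reflections. These sets are open and increasing, and they cover $\bd$. So $E_m=\bd$ for some $m$. Let $x\in E_l$. After a small perturbation, its ray $\gamma_{x,\eta}$ has $\eta\ne0$. Take $\eta_1=\eta_2=\eta$. Then (a) holds, and so does (b), since $T_x\bd$ is a line. All the reflection points belong to $E_{l-1}$, so (c) is empty.

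\paragraph{Case 2.} A segment from $x\in\bd$ to a point of the convex open set $\Omega_0$ is transversal at $x$ and does not meet the boundary again. Choose segments to $\omega$ and to $\omega\cap\Theta$ of total length less than $T$. Move one endpoint slightly, if necessary, so that $\eta_1+\eta_2\ne0$. Then $(\mathbf G_T)$ holds with $m=1$.

\paragraph{Case 3.} Take $\eta_2=0$ and $\eta_1=\varepsilon\zeta$, with $\varepsilon>0$ small. There is no reflection, and again $m=1$.

\paragraph{Case 4.} Let $\Omega_0$ be the unit ball, and fix $(x,\zeta)$. The $\eta$ for which the first chord of $\gamma_{x,\eta}$ meets $\omega\cap\Theta$ form a nonempty open set. Choose one such that $\pi^{-1}\arccos|\eta|$ is irrational. The ray $\gamma_{x,-\eta}$ is then dense in the annulus with radii $|\eta|$ and $1$ in the plane spanned by $x$ and $\eta$. This annulus contains the first chord of $\gamma_{x,\eta}$, so $\gamma_{x,-\eta}$ reaches $\omega\cap\Theta$ at some length $\ell_2$.

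Take $\eta_2=-\eta$ and $\eta_1=\eta+\varepsilon\zeta$, with $\varepsilon\ne0$ small and $|\eta_1|\ne|\eta|$. The first ray reaches $\omega$ without reflection. The rays $\gamma_{x,\eta_2}$ and $\gamma_{x,-\eta_1}$ meet the boundary at the multiples of $2\sqrt{1-|\eta|^2}$ and $2\sqrt{1-|\eta_1|^2}$ respectively. For small $\varepsilon$, no two of these coincide in $(0,\ell_2]$, which gives (c) with $E=\emptyset$. All these properties persist under small changes of $(x,\zeta)$. By compactness, a single $T$ works for all directions. \qed

\subsection{Proof of Theorem \ref{th3}}

We build a source in two parts. The first prevents $\partial_nq$ from vanishing near $x_0$, whatever the control. The second creates oscillations in the direction $\zeta_0$ which no control can cancel. Let $O$ be a small coordinate neighborhood of $x_0$ in $\bd$, such that no $(x,\zeta)$ with $x\in O$ and $\zeta$ near $\zeta_0$ is weakly accessible.

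\paragraph{Step (i). The adjoint trace cannot vanish.} Let $x_1\in\partial\Theta\setminus\overline\omega$ be the end of the path. Let $W\Subset\Omega_0\setminus\overline\omega$ be a small ball centered at $x_1$, and $W^-=W\setminus\overline\Theta$. Let $0<\delta<\dist(\Theta,\bd)$ and $I=(T-2\delta,T-\delta)$. If $W$ and $\delta$ are small enough, then for all $z\in Z$,
\begin{equation}\label{uc}
\partial_nq[z]=0\ \text{ on }(\delta,T-\delta)\times O\quad\Longrightarrow\quad q[z]=0\ \text{ in }I\times W^- .
\end{equation}
Indeed, $\partial_nq[z]$ always vanishes for $t>T-\delta$. Under the hypothesis of \eqref{uc}, the extension of $q[z]$ by zero across $O$ therefore solves the wave equation outside $\overline\Theta$ for $t>\delta$. Holmgren's theorem along the path gives the conclusion.

Choose $v\in C_c^4(\Omega_0)$ which is harmonic in $W^-$, and whose restriction to $W^-$ is not smooth up to $x_1$. To obtain it, solve the Dirichlet problem in a smooth domain containing $W^-$ and bordered by $\partial\Theta\cap W$, with $C^5$ boundary data that are not smooth near $x_1$, and extend the solution. Let $y_1=-\varrho(t)\Delta v$, where $\varrho\in C_c^\infty(0,T)$ equals $1$ on $I$. For $h\in\mathcal U$, put $q=q[y_1+y_h]$ and $b_h=\partial_nq$. We claim that
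\begin{equation}\label{nonzero}
b_h\not\equiv0\ \text{ on }(\delta,T-\delta)\times O\qquad\text{for every }h\in\mathcal U .
\end{equation}

In $I\times W$ we have $\Box y_h=0$ and $\Box(q-v)=\chi_\Theta y_h$. For $\phi\in C_c^\infty(I)$, write $u_\phi=\int\phi\,u\,dt$. Then, in $W$,
$$
\Delta(y_h)_\phi=(y_h)_{\phi''},\qquad\Delta(q-v)_\phi=(q-v)_{\phi''}-\chi_\Theta(y_h)_\phi .
$$
Iterating the first identity shows that every $(y_h)_\phi$ is smooth. For the second we use transmission regularity \cite[Theorem 4.20]{McL}: an $H^1$ function whose Laplacian is in $L^2$, and in $H^k$ on each side of a smooth hypersurface, is locally in $H^{k+2}$ up to the hypersurface on each side. By iteration, every $(q-v)_\phi$ is smooth up to $\partial\Theta$ from $W^-$. If \eqref{nonzero} failed, \eqref{uc} would give $(q-v)_\phi=-v\int\phi$ in $W^-$. This contradicts the choice of $v$.

\paragraph{Step (ii). The control produces no singularity in the direction $\zeta_0$.} Let $h\in\mathcal U$ and $z\in Z$. Recall that $y_h=0$ for $t<0$ and $q[z]=0$ for $t>T$. By propagation of singularities, a point of $\WF(\partial_ny_h)$ has the form $(t,x,\mu,\mu\eta_1)$ with $\mu\neq0$, where $\eta_1$ is the tangential velocity of a generalized ray from $x$ to $\overline\omega$ of length at most $t$. Likewise, a point of $\WF(\partial_nq[z])$ has the form $(t,x,-\mu,\mu\eta_2)$ with $\mu\ne0$, where $\eta_2$ corresponds to a generalized ray from $x$ to $\overline\Theta$ of length at most $T-t$.

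For two such points over the same $(t,x)$ with $x\in O$, our assumption says that $\eta_1+\eta_2$ is neither zero nor parallel to a vector near $\zeta_0$. The rules for wave front sets of products and of integrals \cite[Section 8.2]{Hor} then show that $\WF(B(y_h,z))$ does not meet $O\times\{\pm\zeta_0\}$.

For $\kappa\in C_c^\infty(O)$ and $\lambda\ge1$, set $e_\lambda(x)=\kappa(x)e^{-\mathrm i\lambda\zeta_0\cdot x}$, and let $\langle\cdot,\cdot\rangle$ denote the integral of a product in the chart. We have shown that $\langle B(y_h,z),e_\lambda\rangle$ decays rapidly in $\lambda$. By the uniform boundedness principle, for every $L$,
\begin{equation}\label{decay}
|\langle B(y_h,z),e_\lambda\rangle|\le C_L\lambda^{-L}\|h\|_{\mathcal U}\|z\|_Z .
\end{equation}

\paragraph{Step (iii). Choice of the source.} Let $\mathcal F$ be the Fr\'echet space of smooth real functions on $\R\times\bd$ supported in $[\delta,T-\delta]\times\bd$. For $F\in\mathcal F$, choose $u_F\in C_c^\infty((0,T)\times\R^N)$ vanishing on $\bd$ and on $\Theta$, with $\partial_nu_F=F$. The source $\xi=\Box y_1+\Box u_F$ is admissible, and its free state is $y_1+u_F$. Its shape gradient is
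$$
\mathcal G_F(h)=\int Fb_h\,dt+B(y_h,y_1+y_h).
$$
Let $\phi$ and $\kappa$ range over countable dense subsets of $C_c^\infty(\delta,T-\delta)$ and $C_c^\infty(O)$, and let $p\ge1$ be an integer. Define
$$
\mathcal U_{p,\phi,\kappa}=\Big\{h\in\mathcal U:\ \|h\|_{\mathcal U}\le p,\ \Big|\iint\phi\,\kappa\,b_h\,dx\,dt\Big|\ge\frac1p\Big\}.
$$
By \eqref{nonzero}, these countably many sets cover $\mathcal U$. Let $\mathcal F_{p,\phi,\kappa}$ be the set of $F$ such that $\mathcal G_F(h)=0$ for some $h\in\mathcal U_{p,\phi,\kappa}$. By Baire's theorem, it remains to show that each $\mathcal F_{p,\phi,\kappa}$ is nowhere dense.

Fix $F_0\in\mathcal F$ and a neighborhood of it. Take $\tilde\kappa\in C_c^\infty(O)$ equal to $1$ on $\supp\kappa$. For some $L$ and all large $\lambda$, this neighborhood contains
$$
F_\lambda=F_0+2\lambda^{-L}\phi(t)\tilde\kappa(x)\cos(\lambda\zeta_0\cdot x).
$$
By \eqref{traceq}, the functions $\int F_0b_h\,dt$ and $\int\phi\,b_h\,dt$ are bounded in every $H^k(\bd)$, uniformly for $\|h\|_{\mathcal U}\le p$. Together with \eqref{decay}, this gives, with the same uniformity,
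$$
\langle\mathcal G_{F_\lambda}(h),e_\lambda\rangle=\lambda^{-L}\Big(\iint\phi\,\kappa\,b_h\,dx\,dt+O(\lambda^{-1})\Big).
$$
For a fixed large $\lambda$, the modulus of this quantity is at least $\lambda^{-L}/(2p)$ on $\mathcal U_{p,\phi,\kappa}$. The traces $b_h$ are bounded in $L^2$ on this set, so a positive lower bound persists for all $F$ near $F_\lambda$. Hence a neighborhood of $F_\lambda$ misses $\mathcal F_{p,\phi,\kappa}$, which is therefore nowhere dense. \qed

\section{Conclusion}\label{CON}

For the wave equation, a control acting on a small interior set can cancel the first-order effect of every deformation of the domain, provided that suitable pairs of rays reach each boundary point. The following questions remain open.

\begin{itemize}
\item \textbf{The gap between the two geometric conditions.} Besides tangential rays, Theorems \ref{th1} and \ref{th3} differ mainly through condition (c), and through the target of the second ray, which is $\omega\cap\Theta$ in one and $\overline\Theta$ in the other. We do not know whether (c) can be removed when $N\ge3$.
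\item \textbf{Disjoint control and observation sets.} We use $\omega\cap\Theta$ to create an adjoint wave without changing $\partial_ny$. When the sets are disjoint, the interaction of the state with its own adjoint wave also has to be compensated.
\item \textbf{Other equations.} The separation of the channels uses that the equation is linear and autonomous. It would be natural to try it on Schr\"odinger or plate equations. Semi-linear waves exchange time frequencies and seem to need another idea.
\end{itemize}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Ala} F.~Alabau-Boussouira, Insensitizing exact controls for the scalar wave equation and exact controllability of 2-coupled cascade systems of PDE's by a single control, \emph{Math. Control Signals Systems} 26 (2014), 1--46.
\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.
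\bibitem{Bey} G.~Beylkin, Imaging of discontinuities in the inverse scattering problem by inversion of a causal generalized Radon transform, \emph{J. Math. Phys.} 26 (1985), 99--108.
\bibitem{BF} O.~Bodart and C.~Fabre, Controls insensitizing the norm of the solution of a semilinear heat equation, \emph{J. Math. Anal. Appl.} 195 (1995), 658--683.
\bibitem{CZ} J.~Cagnol and J.-P.~Zol\'esio, Shape derivative in the wave equation with Dirichlet boundary conditions, \emph{J. Differential Equations} 158 (1999), 175--210.
\bibitem{Dag} R.~D\'ager, Insensitizing controls for the 1-D wave equation, \emph{SIAM J. Control Optim.} 45 (2006), 1758--1768.
\bibitem{dT} L.~de Teresa, Insensitizing controls for a semilinear heat equation, \emph{Comm. Partial Differential Equations} 25 (2000), 39--72.
\bibitem{ELP} S.~Ervedoza, P.~Lissy and Y.~Privat, Desensitizing control for the heat equation with respect to domain variations, \emph{J. \'Ec. polytech. Math.} 9 (2022); arXiv:2012.14327.
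\bibitem{ELP2} S.~Ervedoza, P.~Lissy and Y.~Privat, Robust control of linear systems under small parameter variations, preprint, 2026.
\bibitem{FJ} M.~Frazier and B.~Jawerth, Decomposition of Besov spaces, \emph{Indiana Univ. Math. J.} 34 (1985), 777--799.
\bibitem{Gl} I.~L.~Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, \emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I--IV}, Springer, 1983--1985.
\bibitem{John} F.~John, On linear partial differential equations with analytic coefficients. Unique continuation of data, \emph{Comm. Pure Appl. Math.} 2 (1949), 209--253.
\bibitem{LLT} I.~Lasiecka, J.-L.~Lions and R.~Triggiani, Nonhomogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986), 149--192.
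\bibitem{Lions} J.-L.~Lions, \emph{Sentinelles pour les syst\`emes distribu\'es \`a donn\'ees incompl\`etes}, Masson, 1992.
\bibitem{LPS} P.~Lissy, Y.~Privat and Y.~Simpor\'e, Insensitizing control for linear and semi-linear heat equations with partially unknown domain, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019), Art.~50; arXiv:2211.03440.
\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{MS} R.~B.~Melrose and J.~Sj\"ostrand, Singularities of boundary value problems I, II, \emph{Comm. Pure Appl. Math.} 31 (1978), 593--617, and 35 (1982), 129--168.
\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.
\bibitem{Rauch} J.~Rauch, Illumination of bounded domains, \emph{Amer. Math. Monthly} 85 (1978), 359--361.
\bibitem{Teb} L.~Tebou, Locally distributed desensitizing controls for the wave equation, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 407--412.
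\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\end{thebibliography}
}

\end{document}
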